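# The De Giorgi–Federer theorems for discontinuous Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure theorems for sets of finite perimeter were proved for smooth Riemannian metrics by Koltai and Völkner and largely extended to continuous metrics by Gatti, who asked what survives for measurable metrics. We show that for every locally uniformly elliptic measurable metric on an $m$-manifold, the perimeter is at least the Hausdorff measure of the essential boundary. On surfaces the two are always equal. In every dimension, the full structure theorems hold if $\nabla g$ belongs to the Lorentz space $L^{m-1,1}$. For $m\ge3$ this condition is optimal among rearrangement-invariant ones; in particular the theorems fail in $W^{1,m-1}$. We also remove all regularity assumptions on the domain and on the Dirichlet boundary from the approximation theorem of Koltai and Völkner.

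## 1. Introduction

### 1.1. Setting

Let $M$ be a connected smooth manifold without boundary, of dimension $m\ge2$. Throughout, $k=m-1$. Neither completeness nor orientability is assumed.

A *rough metric* is a measurable field $g$ of inner products such that, on each compact subset of each chart, there is $\Lambda\ge1$ with
$$\Lambda^{-1}|v|\le |v|_{g(y)}\le\Lambda|v|\qquad\text{for a.e. }y\text{ and all }v. \tag{1}$$
A locally Lipschitz function $w$ is *admissible* if $|dw|_g\le1$ a.e. We use the standard distance [DP, N] and the relaxed perimeter [AB] of a measurable set $E$ in an open set $U$:
$$d_g(x,y)=\sup\{w(x)-w(y): w\text{ admissible on }M\},$$
$$P_g(E;U)=\inf\Big\{\liminf_j\int_U|du_j|_g\,d\mathrm{vol}_g:\ u_j\in \mathrm{Lip}_{\rm loc}(U),\ u_j\to 1_E\text{ in }L^1_{\rm loc}(U)\Big\}.$$
For smooth or continuous $g$, these agree with the distance and perimeter used in [KV, G].

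The symbols $B_g(x,r)$ and $\mathcal H^k_g$ refer to $d_g$. The symbols $B(x,r)$, $B_r=B(0,r)$, $\mathcal H^k$ and $|A|$ are Euclidean, in a chart, and $\omega_k$ is the volume of the unit ball of $\mathbb R^k$. We write $E^{(0)},E^{(1)}$ for the points of density $0$ and $1$, $\partial^eE$ for the remaining points, and $\partial^*E$ for the reduced boundary. These sets are defined in charts and do not depend on the chart. For smooth $g$, $\partial^*E$ is the intrinsic reduced boundary [KV, Corollary 5.3].

### 1.2. Best previous results

Koltai and Völkner [KV, Theorems 5.15 and 5.19] prove the following for smooth $g$ and sets $E$ of locally finite perimeter.

* **De Giorgi's theorem.** The reduced boundary is rectifiable and $P_g(E;\cdot)=\mathcal H^{k}_g\llcorner\partial^*E$. At its points, $E$ and $\partial^*E$ blow up to the half-space and hyperplane determined by the unit normal.
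* **Federer's theorem.** The density of $E$ in Riemannian balls is $1/2$ on $\partial^*E$, and is $0$ or $1$ at $\mathcal H_g^{k}$-almost every other point.

Gatti [G] proves De Giorgi's theorem and part of Federer's for continuous $g$. His introduction asks how much remains valid for rough metrics, and which additional regularity assumptions suffice. He points out a basic obstacle: a rough metric has no restriction to a hypersurface.

For rough metrics, the metric space theory [A] compares perimeter and Hausdorff measure only up to constants depending on $\Lambda$. The finer theory of [BPS] needs curvature bounds. The relaxation formulas of [AB, ADF] describe $P_g$ through the coefficients, not through $d_g$.

There is related work on $d_g$ itself. Dong, Li and Xu [DLX] study it for $W^{1,p}$ metrics with $p>m-1$. Ryborz shows that infinitesimal Hilbertianity can fail for rough $W^{1,m-1}$ metrics when $m\ge3$ [R1], and that it holds for rough $W^{1,1}$ metrics when $m=2$ [R2]. She also reports independent work of Zhong on that topic, which I have not seen. Infinitesimal Hilbertianity concerns volume-almost every point, and I claim no novelty for statements of that kind. The results below concern hypersurfaces, which have volume zero.

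### 1.3. New results

**Theorem A.** *For every rough metric, every measurable $E\subset M$ and every open $U\subset M$,*
$$P_g(E;U)\ \ge\ \mathcal H^{m-1}_g(\partial^eE\cap U). \tag{2}$$
*If $m=2$, equality always holds.*

For the full structure theory we use the essential one-dimensional content
$$\mathsf c(A)=\inf\Big\{\sum_i r_i:\ \Big|A\setminus\bigcup_iB(y_i,r_i)\Big|=0\Big\}.$$
Call $x$ a *regular point* if there is an inner product $g_x$ such that, in a chart,
$$\mathsf c\big(\{y\in B(x,r):|g(y)-g_x|>\varepsilon\}\big)=o(r)\quad\text{as }r\to0,\qquad\text{for every }\varepsilon>0.$$
This does not depend on the chart. Since $|A|\le\omega_m\mathsf c(A)^m$, the inner product $g_x$ is the Lebesgue value of $g$ at $x$. Call a rough metric *tame* if $\mathcal H^{m-1}$-almost every point is regular.

The Lorentz space $L^{k,1}(A)$ is defined by the finiteness of
$$\|h\|_A=\int_0^\infty|\{y\in A:|h(y)|>t\}|^{1/k}\,dt .$$
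One has $L^{1,1}=L^1$, and $L^p_{\rm loc}\subset L^{k,1}_{\rm loc}$ for $p>k$.

**Theorem B.** *(a) A rough metric is tame if, in charts, $g=g_0+g_1$ with $g_0$ continuous, $g_1\in W^{1,1}_{\rm loc}$ and $\nabla g_1\in L^{m-1,1}_{\rm loc}$.*

*(b) If $g$ is tame, equality holds in (2) for all $E$ and $U$.*

*Now let $g$ be tame and let $E$ have locally finite perimeter in $U$. By (b), $P_g(E;\cdot)$ extends to the Radon measure $\mathcal H_g^k\llcorner\partial^*E$ on $U$.*

*(c) At every regular $x\in\partial^*E\cap U$ there is a $g_x$-unit vector $n_E(x)$ with the following properties as $r\to0$. In any chart, under the dilations $y\mapsto(y-x)/r$:*

* *$r^{-1}d_g$ converges locally uniformly to the distance of $g_x$;*
* *$E$ converges locally in measure to $\{g_x(n_E(x),\cdot)>0\}$;*
* *$r^{-k}P_g(E;\cdot)$ converges weakly\* to $\mathcal H^k_{g_x}\llcorner\{g_x(n_E(x),\cdot)=0\}$.*

*Moreover, for every continuous vector field $X$,*
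$$\frac{\mathrm{vol}_g(E\cap B_g(x,r))}{\mathrm{vol}_g(B_g(x,r))}\to\frac12,\qquad \frac{P_g(E;B_g(x,r))}{\omega_kr^k}\to1,$$
$$\frac1{P_g(E;B_g(x,r))}\int_{B_g(x,r)}g_y(n_E,X)\,dP_g(E;y)\to g_x(n_E(x),X(x)).$$
*At $\mathcal H^k_g$-almost every other point of $U$, the density of $E$ in $d_g$-balls is $0$ or $1$.*

*(d) If $X$ has compact support in $U$ and $\sqrt{\det g}\,X\in W_{\rm loc}^{1,1}\cap L_{\rm loc}^\infty$ in charts, then*
$$-\int_E\operatorname{div}_gX\,d\mathrm{vol}_g=\int_{\partial^*E}g_x(n_E,X)\,d\mathcal H^k_g,$$
*where $X$ is evaluated through its Lebesgue values.*

For a continuous metric every point is regular. Theorem B therefore contains the structure theorems recalled in §1.2, including their pointwise assertions.

**Theorem C.** *Let $m\ge3$ and $0<\lambda<1$. Let $h\in L^1(\mathbb R^m)$ have compact support, with $h\notin L^{m-1,1}$. Put $H=\{y_m>0\}$ and $T=\partial H$. There is $\alpha\in W^{1,1}_{\rm loc}(\mathbb R^m;[\lambda,1])$, locally Lipschitz off $T$ and approximately continuous everywhere, with*
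$$|\{|\nabla\alpha|>t\}|\le|\{|h|>t\}|\qquad\text{for all }t>0,$$
*such that the metric $g=\alpha^2g_{\rm Eucl}$ satisfies*
$$P_g(H;U)=\mathcal H^{m-1}(T\cap U)=\lambda^{1-m}\,\mathcal H^{m-1}_g(T\cap U)\qquad\text{for all open }U\subset B_1.$$
*At every point of $T\cap B_1$, the lower and upper densities of $H$ in $d_g$-balls lie in $(\tfrac12,1)$.*

Thus, for $m\ge 3$, both structure theorems fail if $\nabla g$ is only required to lie in a rearrangement-invariant space that is not locally contained in $L^{m-1,1}$. One may take $h=1_{B_{1/2}}|y|^{-m/k}/\log(1/|y|)$, which lies in $L^k\setminus L^{k,1}$. Hence, **for $m\ge3$, the structure theorems hold for all rough $W^{1,p}_{\rm loc}$ metrics if and only if $p>m-1$.** I do not claim that tameness is necessary for an individual metric.

**Theorem D.** *Let $g$ be tame, $\Omega\subset M$ any open set, and $\gamma\subset\partial\Omega$ any Borel set. Let $E\subset\Omega$ satisfy $P_g(E;M)<\infty$. There are sets $E_n\subset E$ with $\mathrm{vol}_g(E\setminus E_n)\to0$ such that*
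$$P_g(E_n;\gamma)=0,\qquad P_g(E_n;\cdot)=P_g(E;\cdot)\ \text{ on }\partial\Omega\setminus\gamma,\qquad P_g(E_n;\Omega)\to P_g(E;\Omega\cup\gamma).$$

In [KV, Theorem 6.12] this is proved for smooth $g$ under further hypotheses. There $\Omega$ is a relatively compact strong $BV$-extension domain of finite perimeter, with a bounded trace operator and $\mathcal H^{k}(\Omega^{(1)}\cap\partial\Omega)=0$. Also, $\gamma$ is essentially relatively open and is cut out by a set of finite perimeter. Under those hypotheses, $P_g(E;\Omega)<\infty$ implies $P_g(E;M)<\infty$. A related Euclidean result [CCLPS, Theorem A] removes the entire common boundary of two sets of finite perimeter.

## 2. Preliminaries

We use the following published results.

**(F1)** [AFP, §3.5; F, 4.5.11]. A set $E\subset\mathbb R^m$ has locally finite perimeter if and only if $\mathcal H^k\llcorner\partial^eE$ is locally finite. In that case $\partial^*E\subset\partial^eE$ is rectifiable, $\mathcal H^k(\partial^eE\setminus\partial^*E)=0$, and $D1_E=\nu_E\mathcal H^k\llcorner\partial^*E$. For $x\in\partial^*E$, the sets $E_r=(E-x)/r$ converge locally in measure to $\{y\cdot\nu_E(x)>0\}$, and for every $R$,
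$$\mathcal H^k\llcorner\partial^*E_r\overset*\rightharpoonup\mathcal H^k\llcorner\nu_E(x)^\perp,\qquad \int_{\partial^*E_r\cap B_R}|\nu_{E_r}-\nu_E(x)|\,d\mathcal H^k\to0.$$

**(F2)** [Ki]. Let $d$ be a distance on $\mathbb R^m$ that is bi-Lipschitz equivalent to the Euclidean one, and let $S=\partial^*E$. For $\mathcal H^k$-a.e. $x\in S$ there is a norm $\|\cdot\|_x$ on $\nu_E(x)^\perp$, with unit ball $K_x$, such that
$$r^{-1}d(x+ra,x+rb)\to\|a-b\|_x$$
locally uniformly in $a,b\in\nu_E(x)^\perp$. Moreover,
$$\mathcal H^k_d\llcorner S=\frac{\omega_k}{\mathcal H^k(K_x)}\,\mathcal H^k\llcorner S.$$
These are Kirchheim's differentiability theorem and area formula, applied to $C^1$ graphs covering $S$.

**(F3)** [ACMM, Corollary 1]. If $E\subset\mathbb R^2$ is bounded and has finite perimeter, there are countably many rectifiable Jordan curves $\Gamma_i$, with interiors $D_i$, such that $1_E=\sum_i\pm1_{D_i}$ in $L^1$. Up to $\mathcal H^1$-null sets, the $\Gamma_i$ partition $\partial^*E$.

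**(F4)** [FZ; EG, §§4.8, 5.6]. For $f\in W^{1,1}_{\rm loc}$, $\mathcal H^k$-almost every point is a Lebesgue point. If $f_j\to f$ in $W^{1,1}_{\rm loc}$, the Lebesgue values of a subsequence converge $\mathcal H^k$-a.e. to those of $f$.

For an inner product $q$ on $\mathbb R^m$, put
$$F_q(\xi)=\sqrt{\det q}\ (q^{-1}\xi\cdot\xi)^{1/2}.$$
In a chart, $|du|_g\,d\mathrm{vol}_g=F_{g(y)}(\nabla u)\,dy$. Cramer's rule gives
$$F_q(\nu)=\sqrt{\det(q|_{\nu^\perp})}\qquad(|\nu|=1). \tag{3}$$
Under (1), therefore, $\Lambda^{-k}|\xi|\le F_g(\xi)\le\Lambda^k|\xi|$. So $P_g(E;\cdot)$ is locally finite exactly when $E$ has locally finite perimeter in charts.

A *model metric* is a metric on $\mathbb R^m$ that satisfies (1) globally. Its admissible functions are $\Lambda$-Lipschitz, and $\Lambda^{-1}|y-z|\le d_g(y,z)\le\Lambda|y-z|$.

**Lemma 1.**

*(a) If model metrics $g_j$ with a common $\Lambda$ converge to $g$ in $L^1_{\rm loc}$, then $\limsup_j d_{g_j}\le d_g$ pointwise.*

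*(b) For a model metric, finite-valued suprema and infima of admissible functions are admissible. In particular $d_g(a,\cdot)$ is admissible.*

*(c) Suppose that a chart of $M$ contains $\overline B_R$ and that (1) holds there. Every admissible function on $B_R$ agrees on $B_{R/(4\Lambda^2)}$ with an admissible function on $M$.*

*Proof.* Admissibility means that $\nabla w\cdot v\le|v|_g$ a.e. for each $v\in\mathbb Q^m$. These inequalities pass to distributional limits. Thus, in (a), a locally uniform limit of $g_j$-admissible functions is $g$-admissible. Applying Arzelà–Ascoli to almost optimal functions proves (a).

Finite maxima and minima of admissible functions are admissible. The supremum of an equi-Lipschitz family is a locally uniform limit of finite maxima, and likewise for infima. This proves (b).

For (c), normalize $w(0)=0$. The function $\chi=\Lambda^{-1}(R/2-|y|)^+$, extended by zero, is admissible on $M$. Hence so is $\max(-\chi,\min(w,\chi))$, extended by zero. On $B_{R/(4\Lambda^2)}$ we have $|w|\le R/(4\Lambda)\le\chi$. ∎

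By (c), $d_g$ agrees near any point with the distance of the model metric obtained by extending $g|_{B_R}$ by the Euclidean metric. Testing with $\chi$ shows that small $d_g$-balls about the point stay in this neighbourhood. **Local statements may therefore be proved for model metrics.** It also follows that $\mathcal H^k_g$ and $\mathcal H^k$ have the same null sets, and that density $0$ or $1$ may equally be tested in $d_g$-balls.

**Lemma 2.** *Let $\sigma$ be a Radon measure on $U$. Suppose each point of $U$ has a neighbourhood $V\subset U$ carrying locally Lipschitz functions $u_j\to1_E$ in $L^1_{\rm loc}(V)$ with*
$$\limsup_j\int\zeta|du_j|_g\,d\mathrm{vol}_g\le\int\zeta\,d\sigma\qquad\text{for all }0\le\zeta\in C_c(V).$$
*Then $P_g(E;U)\le\sigma(U)$.*

*Proof.* Take a locally finite smooth partition of unity $(\zeta_i)_{i\ge1}$ on $U$, with compact supports in such neighbourhoods. Given $\delta>0$, choose $u_i$ with
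$$\int(\zeta_i+|d\zeta_i|_g)|u_i-1_E|\,d\mathrm{vol}_g\le2^{-i}\delta,\qquad\int\zeta_i|du_i|_g\,d\mathrm{vol}_g\le\int\zeta_i\,d\sigma+2^{-i}\delta.$$
For $u=\sum\zeta_iu_i$ we have $du=\sum\zeta_i\,du_i+\sum(u_i-1_E)\,d\zeta_i$. Hence $\|u-1_E\|_{L^1(U)}\le\delta$ and $\int_U|du|_g\,d\mathrm{vol}_g\le\sigma(U)+2\delta$. ∎

Below, $\rho_\epsilon$ is a standard nonnegative radial mollifier.

## 3. Proof of Theorem A

### 3.1. The inequality

We combine the blow-up method of Fonseca and Müller [FM] with the use of John's ellipsoid in volume estimates, due to Burago and Ivanov [BI, I].

We may assume $P_g(E;U)<\infty$. Put $S=\partial^*E\cap U$. Let $u_j\to1_E$ be a competing sequence whose energies have a finite limit. After passing to a subsequence, $|du_j|_g\mathrm{vol}_g\overset*\rightharpoonup\mu$ in $U$, and $\mu(U)$ is at most that limit. It suffices to show that $\mu\ge\mathcal H^k_g\llcorner S$. This is local, so we take $g$ to be a model metric.

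By Besicovitch differentiation and (F1), the limit
$$\theta(x)=\lim_{r\to0}\frac{\mu(\overline B(x,r))}{\omega_kr^k}$$
exists and is finite $\mathcal H^k$-a.e. on $S$, and $\mu\ge\theta\,\mathcal H^k\llcorner S$. Fix such a point $x$ at which (F2) also applies. We must prove
$$\theta(x)\ge\omega_k/\mathcal H^k(K_x). \tag{4}$$

*Rescaling.* Rotate so that $\nu_E(x)=e_m$. Write $y=(y',y_m)$, $H=\{y_m>0\}$ and $T=\partial H=\mathbb R^k$. Take $r_j\to0$ and put $g_j(y)=g(x+r_jy)$. Then
$$d_{g_j}(a,b)=r_j^{-1}d_g(x+r_ja,x+r_jb)\to\|a-b\|_x$$
uniformly for $a,b\in T\cap\overline B_1$. If the indices $n_j$ are large enough, the functions $v_j(y)=u_{n_j}(x+r_jy)$ satisfy
$$v_j\to1_H\ \text{ in }L^1(B_1),\qquad\limsup_j\int_{B_1}F_{g_j}(\nabla v_j)\,dy\le\omega_k\theta(x). \tag{5}$$

*A calibration.* John's theorem [Ba] provides a linear isomorphism $L$ of $\mathbb R^k$ such that $LK_x$ contains the Euclidean unit ball, together with finitely many unit vectors $z_i$ and weights $c_i>0$ such that
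$$\sum_ic_i\,z_i\otimes z_i=\mathrm{Id},\qquad|z_i\cdot La|\le\|a\|_x\quad(a\in T).$$
In particular $\sum c_i=k$ and $|\det L|\ge\omega_k/\mathcal H^k(K_x)$. Define
$$f_{ij}(y)=\min_{a\in T\cap\overline B_1}\big(z_i\cdot La+d_{g_j}(a,y)\big),\qquad\Phi_j=\sum_ic_if_{ij}z_i:\mathbb R^m\to\mathbb R^k.$$
By Lemma 1(b), $f_{ij}$ is $g_j$-admissible. For $y\in T\cap\overline B_1$ we have $f_{ij}(y)\to z_i\cdot Ly$, so $\Phi_j(y)\to Ly$.

Cauchy–Schwarz and John's identity give $|\sum c_it_iz_i|^2\le\sum c_it_i^2$ for all real $t_i$. Apply this with $t_i=df_{ij}(v)$, and sum over the vectors $v$ of a $g_j$-orthonormal basis. The components of $\Phi_j$ then satisfy
$$\sum_{l=1}^k|d\Phi_j^l|_{g_j}^2\le\sum_ic_i=k\quad\text{a.e.}$$
By the arithmetic–geometric mean inequality, $\prod_l|d\Phi^l_j|_{g_j}\le1$.

For a Lipschitz map $\Phi$ into $\mathbb R^k$, define the vector field $X_\Phi$ by
$$X_\Phi\cdot\xi=\det(\nabla\Phi^1,\dots,\nabla\Phi^k,\xi).$$
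It is bounded and, by the Piola identity, divergence-free. Hadamard's inequality now gives
$$|X_{\Phi_j}\cdot\xi|\le F_{g_j}(\xi)\quad\text{a.e., for all }\xi. \tag{6}$$

*Passing to the limit.* The maps $\Phi_j$ are equi-Lipschitz. Along a subsequence they converge uniformly on $B_1$ to a map $\Phi$, with $\Phi=L$ on $T\cap B_1$. By weak continuity of minors, $X_{\Phi_j}\overset*\rightharpoonup X_\Phi$ in $L^\infty(B_1)$. For $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$, (5) and (6) give
$$\int_{B_1}F_{g_j}(\nabla v_j)\ge\Big|\int\varphi\,X_{\Phi_j}\cdot\nabla v_j\Big|=\Big|\int v_j\,X_{\Phi_j}\cdot\nabla\varphi\Big|\longrightarrow\Big|\int_HX_\Phi\cdot\nabla\varphi\Big|.$$
The map equal to $\Phi$ on $B_1\cap H$ and to $Ly'$ on $B_1\setminus H$ is Lipschitz. Its associated field is divergence-free, and equals $(\det L)e_m$ on $B_1\setminus H$. Hence
$$\int_HX_\Phi\cdot\nabla\varphi=-\det L\int_T\varphi\,d\mathcal H^k.$$
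Letting $\varphi\uparrow1$ on $B_1$ and using (5), we get $\theta(x)\ge|\det L|$. This proves (4), and hence (2).

### 3.2. Equality on surfaces

Let $m=2$. We may assume that the right side of (2) is finite, so that $E$ has locally finite perimeter in $U$. We verify the hypothesis of Lemma 2 for $\sigma=\mathcal H^1_g\llcorner\partial^*E$. That hypothesis is local. We may therefore take $g$ to be a model metric and, after intersecting with a disc, take $E$ bounded and of finite perimeter.

For $u\in L^1(\mathbb R^2)$ put
$$\mathcal V(u)=\inf\Big\{\liminf_j\int F_g(\nabla u_j)\,dy:\ u_j\in C_c^\infty,\ u_j\to u\text{ in }L^1\Big\}.$$
This functional is even, subadditive and lower semicontinuous. We claim that
$$\mathcal V(1_D)\le\mathcal H^1_g(\Gamma) \tag{7}$$
whenever $D$ is the interior of a rectifiable Jordan curve $\Gamma$.

Orient $\Gamma$ positively. Choose consecutive points $p_0,\dots,p_n=p_0$ that cut it into arcs of Euclidean diameter less than $1/j$. Then $\sum_l d_g(p_{l-1},p_l)\le\mathcal H^1_g(\Gamma)$.

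As in [N], consider the smooth model metrics $g^\epsilon=\rho_\epsilon*g$. Join consecutive points by minimizing $g^\epsilon$-geodesics. By Lemma 1(a), for some $\epsilon=\epsilon_j<1/j$ the resulting closed curve $\kappa_j$ has $g^{\epsilon_j}$-length at most $\mathcal H^1_g(\Gamma)+1/j$. Each geodesic has Euclidean length at most $\Lambda^2/j$. Suitably parametrized, the curves $\kappa_j$ therefore converge uniformly to $\Gamma$.

Let $N_j(y)$ be the winding number of $\kappa_j$ about $y$. By Green's formula, $DN_j$ is the push-forward of $(\kappa_j')^\perp dt$ under $\kappa_j$. The functions $N_j$ have uniformly bounded supports and total variations, so they are bounded in $L^2$. They converge to $1_D$ pointwise off $\Gamma$, hence in $L^1$. Thus $u_j=\rho_{\epsilon_j}*N_j\to1_D$ in $L^1$.

By (3), $F_q(v^\perp)=|v|_q$. The triangle inequality and Cauchy–Schwarz give
$$\int F_g(\nabla u_j)\,dy\le\iint\rho_{\epsilon_j}(y-\kappa_j(t))\,|\kappa_j'(t)|_{g(y)}\,dy\,dt\le\int|\kappa_j'|_{g^{\epsilon_j}}\,dt\le\mathcal H^1_g(\Gamma)+\frac1j.$$
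This proves (7).

By (F3) and (7), $\mathcal V(1_E)\le\sum_i\mathcal H^1_g(\Gamma_i)=\sigma(\mathbb R^2)$. So there are smooth $u_j\to1_E$ in $L^1$ whose energy measures $\mu_j=F_g(\nabla u_j)\,dy$ satisfy $\limsup\mu_j(\mathbb R^2)\le\sigma(\mathbb R^2)$. By (2), $\liminf\mu_j(W)\ge\sigma(W)$ for every open $W$. The portmanteau theorem gives $\mu_j\rightharpoonup\sigma$, and Lemma 2 applies. ∎

## 4. Proof of Theorem B

### 4.1. Part (a)

Estimates of the following type are known; see [MSZ, KK]. We include a proof.

**Lemma 3.** *If $B\subset\mathbb R^m$ is a ball, $f\in W^{1,1}(B)$ has mean $f_B$, and $t>0$, then*
$$\mathsf c(\{y\in B:|f-f_B|>t\})\le C(m)\,t^{-k}\|\nabla f\|_B^k.$$

*Proof.* First let $m=2$. By Poincaré's inequality and scaling, $f-f_B$ has a compactly supported extension $v$ with $\|\nabla v\|_{L^1}\le C\|\nabla f\|_B$. By the coarea formula, for some $s\in(0,t)$ the set $\{|v|>s\}$ has perimeter at most $\|\nabla v\|_{L^1}/t$. By (F3), this set is covered a.e. by the domains $D_i$. Each $D_i$ lies in a disc of radius $\mathcal H^1(\Gamma_i)$, and the estimate follows.

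Now let $m\ge3$. Put $h=|\nabla f|1_B$ and $\mathcal Ih(y)=\int h(z)|y-z|^{1-m}dz$. Then $|f-f_B|\le C_0\mathcal Ih$ a.e. in $B$ [GT, Lemma 7.16]. The set $G=\{y\in B:C_0\mathcal Ih>t\}$ is open. Frostman's lemma [Ma, Theorem 8.8] gives a finite measure $\mu$ on $G$ with $\mu(B(z,s))\le s$ for all $z,s$, and $\mathsf c(G)\le C\mu(G)$.

For a measurable set $A$, Fubini's theorem and $k>1$ give
$$\int\mathcal I1_A\,d\mu=k\int_0^\infty\!\!\int_A\frac{\mu(B(z,s))}{s^m}\,dz\,ds\le k\int_0^\infty\min\{\omega_m\mu(G),|A|s^{-k}\}\,ds=C\mu(G)^{1-1/k}|A|^{1/k}.$$
Integrating over the superlevel sets of $h$ yields $t\mu(G)\le C\mu(G)^{1-1/k}\|h\|_B$. Hence $\mu(G)\le Ct^{-k}\|h\|_B^k$. ∎

Let $f$ be a component of $g_1$. We work in a coordinate ball on which $\nabla f\in L^{k,1}$. For disjoint measurable sets $A_i\subset W$, Minkowski's integral inequality gives $\sum_i\|\nabla f\|_{A_i}^k\le\|\nabla f\|_W^k$. For $\delta>0$, set
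$$Z_\delta=\Big\{x:\limsup_{r\to0}r^{-1}\|\nabla f\|^k_{B(x,r)}>\delta\Big\}.$$
The $5r$-covering lemma gives $\mathcal H^1(Z_\delta)\le10\,\delta^{-1}\|\nabla f\|_W^k$ for every open $W\supset Z_\delta$. In particular $|Z_\delta|=0$. We may therefore let $|W|\to0$, and dominated convergence gives $\mathcal H^1(Z_\delta)=0$.

Together with (F4), this shows that $\mathcal H^k$-almost every $x$ is a Lebesgue point of $f$ at which $\|\nabla f\|^k_{B(x,r)}=o(r)$. If this holds for all components of $g_1$, then $x$ is regular, by Lemma 3 and the continuity of $g_0$. This proves (a).

### 4.2. Part (b)

**Lemma 4.** *Let $x$ be a regular point of a model metric. Then $r^{-1}d_g(x+ra,x+rb)\to|a-b|_{g_x}$ locally uniformly in $a,b\in\mathbb R^m$.*

*Proof.* The left side is $d_{g_r}(a,b)$, where $g_r(y)=g(x+ry)$. These distances are equi-Lipschitz, so pointwise convergence suffices. Since $g_r\to g_x$ in $L^1_{\rm loc}$, Lemma 1(a) gives the upper bound.

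For the lower bound, fix $a\ne b$, $\varepsilon>0$, and $R$ with $a,b\in B_{R/(4\Lambda^2)}$. By regularity there is a union $W_r$ of open balls, whose radii sum to $\eta_r\to0$, such that
$$|\cdot|_{g_x}\le(1+\varepsilon)|\cdot|_{g_r(y)}\qquad\text{for a.e. }y\in B_R\setminus W_r.$$
Choose a linear function $\ell\le|\cdot|_{g_x}$ with $\ell(b-a)=|b-a|_{g_x}$. The open set $J=\ell(W_r)\subset\mathbb R$ has measure at most $2\Lambda\eta_r$. The function
$$w(y)=\frac1{1+\varepsilon}\int_0^{\ell(y)}1_{\mathbb R\setminus J}(s)\,ds$$
is locally constant on $W_r$, and so it is $g_r$-admissible on $B_R$. By Lemma 1(c),
$$d_{g_r}(a,b)\ge\frac{|b-a|_{g_x}-2\Lambda\eta_r}{1+\varepsilon}.$$
Let $r\to0$ and then $\varepsilon\to0$. ∎

Let $g$ be tame. By (2) and (F1), it suffices to consider $E$ of locally finite perimeter in $U$. Put $S=\partial^*E\cap U$ and $\sigma=\mathcal H^k_g\llcorner S$. Lemma 4 identifies the norm in (F2) with the restriction of $|\cdot|_{g_x}$. By (3), in any chart,
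$$\sigma=F_{g_x}(\nu_E(x))\,\mathcal H^k\llcorner S. \tag{8}$$

In a chart contained in $U$, put $w_\epsilon=\rho_\epsilon*1_E$. Let $\zeta\ge0$ be continuous with compact support in the chart, and let $A$ be either $E$ or its complement. Since $\nabla w_\epsilon=\rho_\epsilon*(\nu_E\mathcal H^k\llcorner S)$,
$$\int_A\zeta F_g(\nabla w_\epsilon)\,dy\le\int_S\int_A\rho_\epsilon(y-x)\,\zeta(y)\,F_{g(y)}(\nu_E(x))\,dy\,d\mathcal H^k(x).$$
At a regular $x\in S$, the set $A$ blows up to a half-space and $g$ has Lebesgue value $g_x$. The inner integral therefore tends to $\frac12\zeta(x)F_{g_x}(\nu_E(x))$. By dominated convergence and (8),
$$\limsup_{\epsilon\to0}\int_A\zeta|dw_\epsilon|_g\,d\mathrm{vol}_g\le\frac12\int\zeta\,d\sigma. \tag{9}$$
Add (9) for the two choices of $A$ and apply Lemma 2. This gives $P_g(E;U)\le\sigma(U)$, which with (2) proves (b).

### 4.3. Parts (c) and (d)

At a regular point $x\in S$, let $n_E(x)$ be the $g_x$-unit vector in the direction $g_x^{-1}\nu_E(x)$. Then $\{g_x(n_E(x),\cdot)>0\}$ is the blow-up half-space of (F1), so $n_E(x)$ does not depend on the chart. The first two convergence statements in (c) are Lemma 4 and (F1).

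We next show that $g_y$ is close to $g_x$ on most of $S$ near $x$. Fix $R,\varepsilon>0$. Choose unions of balls $W_r$, with sums of radii tending to zero, such that $|g(x+ry)-g_x|\le\varepsilon$ a.e. on $B_R\setminus W_r$. The volume and the Euclidean perimeter of $W_r$ tend to zero. Thus $E_r\setminus W_r$ converges to the same half-space as $E_r$. Also,
$$\partial^e(E_r\setminus W_r)\subset(\partial^eE_r\cap W_r^{(0)})\cup\partial^eW_r.$$
Lower semicontinuity of the Euclidean perimeter and (F1) give
$$\liminf_{r\to0}\mathcal H^k(\partial^*E_r\cap W_r^{(0)}\cap B_R)\ge\omega_kR^k=\lim_{r\to0}\mathcal H^k(\partial^*E_r\cap B_R).$$
If $y\in W_r^{(0)}\cap B_R$ and $x+ry$ is regular, then $|g_{x+ry}-g_x|\le\varepsilon$. Since $g$ is tame and locally bounded, and $\varepsilon$ is arbitrary, we conclude with (F1) that
$$r^{-k}\int_{S\cap B(x,Rr)}\big(|g_y-g_x|+|\nu_E(y)-\nu_E(x)|\big)\,d\mathcal H^k(y)\to0. \tag{10}$$

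By (8), (10) and (F1), the rescaled perimeter measures converge to
$$F_{g_x}(\nu_E(x))\,\mathcal H^k\llcorner\nu_E(x)^\perp=\mathcal H^k_{g_x}\llcorner\nu_E(x)^\perp.$$
Let $\mathcal E$ be the unit ball of $g_x$. By Lemma 4, $(B_g(x,r)-x)/r$ lies between $(1-o(1))\mathcal E$ and $(1+o(1))\mathcal E$. The limit measure gives mass $\omega_k$ to $\mathcal E$ and none to $\partial\mathcal E$, which proves the limit of the perimeter ratio. The limit of the averages of $g_y(n_E,X)$ then follows from (10).

The rescaled volume densities converge in $L^1_{\rm loc}$ to a constant, and the half-space bisects $\mathcal E$. This gives the density $1/2$. The last assertion of (c) follows from (F1) and tameness.

For (d), a partition of unity reduces the claim to one chart. Put $Y=\sqrt{\det g}\,X$, so that $\operatorname{div}_gX\,d\mathrm{vol}_g=\operatorname{div}Y\,dy$. Mollifying $Y$ and using (F1), (F4) and dominated convergence, we get
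$$-\int_E\operatorname{div}Y\,dy=\int_SY\cdot\nu_E\,d\mathcal H^k.$$
Since $Y\cdot\nu_E=g_x(n_E,X)F_{g_x}(\nu_E)$ at $\mathcal H^k$-almost every point of $S$, (8) proves (d). ∎

## 5. Proof of Theorem C

Thin cheap regions are a known way to shorten $d_g$; see [R1] and its references. Here they accumulate only on one side of a hyperplane, and their profiles are fitted to $h$.

**Profiles.** Choose $C_1$ such that, for $s\le1$, the $s$-neighbourhood of any segment of length at most $5$ has volume at most $C_1s^k$. Put
$$\tau(t)=|\{|h|>t\}|,\qquad s_t=\big(\tau(t)/(2C_1)\big)^{1/k},\qquad\beta(s)=h^*(2C_1s^k),$$
where $h^*$ is the decreasing rearrangement of $|h|$. Then $\beta(s)>t$ if and only if $s<s_t$. Since $h\notin L^{k,1}$,
$$\int_0^\infty\beta(s)\,ds=\int_0^\infty s_t\,dt=\infty.$$
The function $\beta$ is finite and nonincreasing on $(0,\infty)$, and vanishes for large $s$. So the divergence occurs at $0$.

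For every $b>0$ there is therefore $b'\in(0,b)$ with $\int_{b'}^b\beta=1$. Let $\psi_b(s)$ equal $1$ on $[0,b']$, $\int_s^b\beta$ on $[b',b]$, and $0$ on $[b,\infty)$. This function is Lipschitz.

**Tubes.** For $n\ge1$ let
$$G_n=\{y\in4^{-n}\mathbb Z^m:\ |y'|\le2,\ 0<y_m\le2^{-n}\}.$$
The finitely many segments joining two points of $G_n$ form generation $n$. List the segments of all generations, in order, as $\Sigma_1,\Sigma_2,\dots$. Choose $b_i>0$ successively so small that:

* $b_{i+1}\le b_i'/2$;
* $b_i\le4^{-n}/2$ if $\Sigma_i$ belongs to generation $n$;
* the tubes $\{\operatorname{dist}(\cdot,\Sigma_i)\le b_i\}$ of generation $n$ have total volume at most $4^{-n(m+1)}$.

Define
$$\phi_i=\psi_{b_i}(\operatorname{dist}(\cdot,\Sigma_i)),\qquad\phi=\sup_i\phi_i,\qquad\alpha=1-(1-\lambda)\phi.$$
The tubes of generation $n$ lie in $\{4^{-n}/2\le y_m\le2^{1-n}\}$. Hence the tubes form a locally finite family in $H$. So $\alpha$ is locally Lipschitz in $H$, and $\alpha=1$ off $H$. For $x\in T$, the ball $B(x,r)$ meets only generations with $4^{-n}\le2r$. Therefore
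$$|\{\alpha\ne1\}\cap B(x,r)|=O(r^{m+1}), \tag{11}$$
and $\alpha$ is approximately continuous everywhere.

**The gradient.** Let $\Psi=\sup_i|\nabla\phi_i|$ and $t>0$. At almost every point where $|\nabla\phi_i|>t$, the distance to $\Sigma_i$ lies in $[b_i',b_i]$ and is less than $s_t$. Note that $s_t>0$, because $h$ is unbounded. Let $i_0$ be the first index with $b'_{i_0}<s_t$. Earlier indices contribute nothing, and $b_{i_0+l}\le2^{-l}s_t$ for $l\ge1$. Thus
$$|\{\Psi>t\}|\le C_1s_t^k\sum_{l\ge0}2^{-lk}\le\tau(t).$$
In particular $\Psi\in L^1$. The finite maxima $\max_{i\le n}\phi_i$ have gradients bounded by $\Psi$, and locally off $T$ they eventually equal $\phi$. By dominated convergence they converge to $\phi$ in $W^{1,1}$. Hence $\alpha\in W^{1,1}_{\rm loc}$ and $|\nabla\alpha|\le\Psi$, as required.

**Perimeter.** Here $F_g(\xi)=\alpha^k|\xi|$. Lemma 2, applied with $u_j=\min(1,(1+jy_m)^+)$, gives $P_g(H;U)\le\mathcal H^k(T\cap U)$.

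Conversely, let $u_j\to1_H$ be any competing sequence, truncated to take values in $[0,1]$. For $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$, we have $\alpha^k\varphi\in W^{1,1}$, and
$$\int_U\alpha^k|\nabla u_j|\ge\int\alpha^k\varphi\,\partial_mu_j=\int(1-u_j)\,\partial_m(\alpha^k\varphi)\longrightarrow\int_{\{y_m<0\}}\partial_m\varphi=\int_T\varphi\,d\mathcal H^k.$$
Thus $P_g(H;U)=\mathcal H^k(T\cap U)$.

**Distance.** We have $\lambda|y-z|\le d_g(y,z)\le|y-z|$ everywhere. Since $\alpha=\lambda$ in a neighbourhood of each $\Sigma_i$, we have $d_g(y,z)=\lambda|y-z|$ for $y,z\in G_n$. For large $n$, each point of
$$Q_n=\{|y'|\le3/2,\ 0\le y_m\le2^{-n}\}$$
is within $\sqrt m\,4^{-n}$ of $G_n$. Hence
$$d_g(y,z)\le\lambda|y-z|+4\sqrt m\,4^{-n}\qquad(y,z\in Q_n). \tag{12}$$
Letting $n\to\infty$ gives $d_g(y,z)=\lambda|y-z|$ on $T\cap B_1$. So $\mathcal H^k_g=\lambda^k\mathcal H^k$ there.

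**Density.** Let $x\in T\cap B_1$ and let $r$ be small. Choose $n$ with $2^{-n-1}<r/\lambda\le2^{-n}$. By (12), $d_g(x,y)=\lambda|x-y|+O(r^2)$ on $H\cap B(x,r/\lambda)$. With (11), this gives
$$\mathrm{vol}_g(B_g(x,r)\cap H)=\big(\tfrac12\omega_m\lambda^{-m}+o(1)\big)r^m.$$
Since $\min(y_m,0)$ is admissible,
$$B(x,r)\setminus H\ \subset\ B_g(x,r)\setminus H\ \subset\ B(x,r/\lambda)\cap\{-r<y_m\le0\}.$$
So $\mathrm{vol}_g(B_g(x,r)\setminus H)$ lies between $\frac12\omega_mr^m$ and $cr^m$, for a constant $c<\frac12\omega_m\lambda^{-m}$. Both densities of $H$ therefore lie in $(\frac12,1)$. ∎

**Remarks.**

1. In this example every point off $T$ is regular. By Lemma 4, the $d_g$-slope of a Lipschitz function $u$ equals $|du|_g$ a.e. Thus $P_g$ is also Miranda's perimeter [Mi] of $(\mathbb R^m,d_g,\mathrm{vol}_g)$. The structure theorems fail although $d_g$ is infinitesimally given by $g$ at volume-almost every point.

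2. The density computation also applies, in every dimension, when $\alpha=\lambda$ on $H$ and $\alpha=1$ elsewhere. So on surfaces Federer's theorem holds for rough $W^{1,1}$ metrics but fails for rough $BV$ metrics, while the perimeter formula holds for all rough metrics.

## 6. Proof of Theorem D

We extend $1_\gamma$ from $\partial^*E$ at almost minimal cost, in the spirit of Gagliardo's trace theorem, and remove a superlevel set of the extension. The use of mollification for one-sided approximation follows [CT]. Put $S=\partial^*E$ and $\sigma=\mathcal H^k_g\llcorner S$. This is a finite measure.

**Step 1.** *For $f\in L^1(\sigma)$ and $\delta>0$ there is a compactly supported Lipschitz function $v$ with*
$$\|v\|_{L^1(\mathrm{vol}_g)}\le\delta,\qquad\|v-f\|_{L^1(\sigma)}\le\delta,\qquad\int_A|dv|_g\,d\mathrm{vol}_g\le\|f\|_{L^1(\sigma)}+\delta,$$
*for both $A=E$ and $A=M\setminus E$.*

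By density and a partition of unity, we may assume that $f$ is smooth and compactly supported in a chart. With $w_\epsilon=\rho_\epsilon*1_E$, put $\chi_\epsilon=1-|2w_\epsilon-1|\in[0,1]$. Then $\chi_\epsilon\to0$ a.e. By (F1), $\chi_\epsilon\to1$ on $S$. Moreover,
$$|d(f\chi_\epsilon)|_g\le2|f|\,|dw_\epsilon|_g+\chi_\epsilon|df|_g.$$
By (9) and dominated convergence, $v=f\chi_\epsilon$ works for small $\epsilon$.

**Step 2.** Fix $\delta\in(0,1)$ and put $f_0=1_\gamma$. Inductively, apply Step 1 to $f_j$ with error $2^{-j}\delta$ to obtain $v_j$, and set $f_{j+1}=f_j-v_j$. Then $\|f_{j+1}\|_{L^1(\sigma)}\le2^{-j}\delta$. The series $v=\sum_{j\ge0}v_j$ converges in $W^{1,1}(M)$, and
$$\|v\|_{L^1(\mathrm{vol}_g)}\le2\delta,\qquad\int_E|dv|_g\,d\mathrm{vol}_g\le\sigma(\gamma)+4\delta.$$
Its partial sums converge to $1_\gamma$ $\sigma$-a.e. By (F4), the Lebesgue value of $v$ is $1_\gamma$ at $\mathcal H^k$-almost every point of $S$.

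**Step 3.** For a.e. $t$, the set $A_t=\{v>t\}$ has locally finite perimeter. Put $\sigma_t=\mathcal H^k_g\llcorner\partial^*A_t$. In charts, the coarea formula [AFP, Theorem 3.40] gives $Dv=\int D1_{A_t}\,dt$ and $|Dv|=\int|D1_{A_t}|\,dt$. Hence $\nu_{A_t}=\nabla v/|\nabla v|$ holds $\sigma_t$-a.e., for a.e. $t$. By (8), for every Borel set $Z$,
$$\int_{\mathbb R}\sigma_t(Z)\,dt=\int_Z|dv|_g\,d\mathrm{vol}_g.$$
Since $E^{(1)}\setminus\Omega$ has volume zero, we can choose $t\in(\sqrt\delta,1)$ with
$$\sigma_t(E^{(1)}\setminus\Omega)=0,\qquad\sigma_t(E^{(1)})\le\frac{\sigma(\gamma)+4\delta}{1-\sqrt\delta}. \tag{13}$$
Put $E_\delta=E\setminus A_t$. By Chebyshev's inequality, $\mathrm{vol}_g(E\setminus E_\delta)\le2\sqrt\delta$.

By Step 2, $A_t$ has density $1$ at $\mathcal H^k$-almost every point of $S\cap\gamma$, and density $0$ at $\mathcal H^k$-almost every point of $S\setminus\gamma$. On $E^{(0)}$ the set $E_\delta$ has density $0$. On $E^{(1)}$ its essential boundary coincides with that of $A_t$. Theorem B(b) and (13) therefore give
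$$P_g(E_\delta;\cdot)=\sigma\llcorner(M\setminus\gamma)+\sigma_t\llcorner(E^{(1)}\cap\Omega).$$
This proves both assertions on $\partial\Omega$.

Finally let $\delta\to0$. By (13), $\limsup\sigma_t(E^{(1)})\le\sigma(\gamma)$. Lower semicontinuity of $P_g(\cdot;M)$ gives $\liminf\sigma_t(E^{(1)})\ge\sigma(\gamma)$. Hence
$$P_g(E_\delta;\Omega)\to\sigma(\Omega)+\sigma(\gamma)=P_g(E;\Omega\cup\gamma).\qquad∎$$
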